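\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\def\K{{\mathbb{K}}}
\def\CC{{\mathbb{C}}}
\def\A{{\mathcal{A}}}
\def\fa{{\mathfrak{a}}}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hilb}{Hilb}

\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$}

\theoremstyle{break}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{A short proof of the complete intersection criterion for Solomon-Terao algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abe, Maeno, Murai and Numata proved that the Solomon-Terao algebra of a
hyperplane arrangement is a complete intersection exactly when the arrangement
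is free. The known proofs of the hard direction rest on Wiebe's theorem on
transition determinants, or on its special case describing the socle of a
complete intersection. We replace this input by one short induction in an
exterior algebra, in which each step applies the boundary map and cancels a
non-zero-divisor. The proof includes the formulas for the Hilbert series and
the exponents, and it is valid in every characteristic.
\end{abstract}

\section{Introduction}

This article gives an elementary proof of the theorem of Abe, Maeno, Murai and
Numata \cite{AMMN} that detects the freeness of an arrangement from its
\textbf{Solomon-Terao algebra}. Apart from linear algebra, we quote only
textbook facts on regular sequences. The theorem is stated in \S1.1, and in
\S1.2 we compare our proof with the earlier ones.

\subsection{Solomon-Terao algebra and the main theorem}

We work over an algebraically closed field $\K$ of any characteristic. Put
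$V=\K^\ell$ with $\ell\ge1$, $S=\K[x_1,\ldots,x_\ell]$ and
$S_+=(x_1,\ldots,x_\ell)$. The module $\Der S=\bigoplus_j S\partial_{x_j}$ is
graded by the degree of the coefficients, and $\partial_v$ denotes the
derivative in the direction $v\in V$. Let $\A$ be a finite set of linear
hyperplanes $H=\ker\alpha_H$ in $V$, and put $Q:=\prod_{H\in\A}\alpha_H$.
A \textbf{flat} is an intersection of members of $\A$, the empty intersection
being $V$. The arrangement is \textbf{essential} if $\{0\}$ is a flat.

\begin{define}
The \textbf{logarithmic derivation module} of $\A$ is
$$
D(\A):=\{\theta\in\Der S\mid \theta(\alpha_H)\in S\alpha_H
\mbox{ for all }H\in\A\}.
$$
We call $\A$ \textbf{free} with $\exp(\A)=(d_1,\ldots,d_\ell)$ if $D(\A)$ has a
homogeneous basis of degrees $d_1,\ldots,d_\ell$.
\end{define}

\begin{define}[\cite{ST}, \cite{AMMN}]
For $d\ge1$, let $U_d(\A)$ be the set of forms $\eta$ of degree $d$ that are
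non-degenerate on every flat $X$. This means that for each $0\ne p\in X$ there
is $v\in X$ with $(\partial_v\eta)(p)\ne0$. The \textbf{Solomon-Terao ideal}
and the \textbf{Solomon-Terao algebra} are
$$
\fa(\A,\eta):=\{\theta(\eta)\mid\theta\in D(\A)\},\qquad
ST(\A,\eta):=S/\fa(\A,\eta).
$$
\end{define}

If $d=1$ and $\A$ is not essential, then some $v\in\bigcap_{H\in\A}H$ has
$\partial_v\eta=1$. Since $\partial_v\in D(\A)$, the algebra is the zero ring.
This is the only case that we leave aside.

\begin{theorem}[\cite{AMMN}, Theorem 1.10]
Let $\eta\in U_d(\A)$, where $\A$ is essential if $d=1$.

(1)\,\, If $\A$ is free with $\exp(\A)=(d_1,\ldots,d_\ell)$, then
$ST(\A,\eta)$ is a complete intersection of socle degree $|\A|+\ell(d-2)$, and
$$
\Hilb(ST(\A,\eta);x)=\prod_{i=1}^\ell(1+x+\cdots+x^{d_i+d-2}).
$$

(2)\,\, If $ST(\A,\eta)$ is a complete intersection, then $\A$ is free.
Writing its Hilbert series as $\prod_{i=1}^\ell(1+x+\cdots+x^{e_i})$, we have
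$\exp(\A)=(e_1-d+2,\ldots,e_\ell-d+2)$ up to order.
\label{main}
\end{theorem}

\subsection{Earlier proofs and the present one}

The difficulty lies in (2). Every proof known to us, including ours, starts
from derivations $\theta_1,\ldots,\theta_\ell\in D(\A)$ whose values
$f_i=\theta_i(\eta)$ generate $\fa(\A,\eta)$. Their determinant has the form
$\Delta=gQ$, and the task is to show that $g$ is a non-zero constant.

In \cite{AMMN} this is done by comparing socle generators. The determinantal
description of the socle of a complete intersection is applied twice, to the
Jacobian ideal $J$ of $\eta$ and to $\fa(\A,\eta)$. The two results are related
through the Hessian of $\eta$, which requires $d-1\ne0$ in $\K$, and Saito's
criterion finishes the proof.

The shortest earlier proof that we know is the independent one of Epure and
Schulze \cite[\S2]{ES}, written for complex hypersurface germs. It avoids the
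Hessian, and combines Saito's criterion with the following theorem of Wiebe
(\cite{W}, \cite[E.21]{K}): in $S/(f_1,\ldots,f_\ell)$, the ideals generated by
$\Delta$ and by $J$ are the annihilators of each other. That theorem carries
the weight of their argument. An elementary proof of it is the subject of the
article \cite{CT}; see also \cite[Th\'eor\`eme 5.1]{CLQT}.

Our observation is that neither annihilator has to be computed. Modulo
$(f_1,\ldots,f_\ell)$, the product $\theta_\ell\wedge\cdots\wedge\theta_1$ is
$g$ times a cycle for contraction with $d\eta$. Up to boundaries, this
divisibility by $g$ survives when we remove the factors $\theta_k$ one at a
time. Once all of them are removed, it says that $g$ divides $1$ modulo $J$.
The proof uses no socle generator, Hessian, duality or acyclicity theorem.
Remark \ref{wiebe} explains its relation to Wiebe's theorem and to classical
Koszul homology.

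In \S2 we state the algebra that we quote, and prove two easy known lemmas so
that no result on arrangements has to be cited. The induction and the proof of
Theorem \ref{main} occupy \S3. Nothing in \S4 is needed for the proof.

\section{Preliminaries}

From now on $\A$ and $\eta$ are as in Theorem \ref{main}, and
$\fa:=\fa(\A,\eta)$. When $d=1$, we use essentiality to choose the coordinates
$x_1,\ldots,x_\ell$ among the forms $\alpha_H$.

Let $I\subset S_+$ be a homogeneous ideal of finite colength. Recall that $S/I$
is a \textbf{complete intersection} if $I$ is generated by a regular sequence,
or equivalently by $\ell$ homogeneous elements (cf.\ \cite[\S2.3]{BH}). Its
socle degree is then its top non-zero degree. We use the following form of the
Cohen-Macaulay property of $S$.

\begin{theorem}[e.g., \cite{BH}, \S2.1]
Homogeneous elements $f_1,\ldots,f_\ell\in S_+$ whose only common zero is the
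origin form a regular sequence. Consequently
$$
\Hilb(S/(f_1,\ldots,f_\ell);x)=\prod_{i=1}^\ell\frac{1-x^{\deg f_i}}{1-x}.
$$
\label{regular}
\end{theorem}

The first lemma is due to Solomon and Terao, and the second to Saito.

\begin{lemma}[cf.\ \cite{ST}, \S4]
The zero locus of $\fa$ is $\{0\}$.
\label{finite}
\end{lemma}

\noindent
\textbf{Proof}.
We have $\fa\subset S_+$, because $\partial_{x_j}\eta\in S_+$ when $d\ge2$, and
$\theta(x_j)\in Sx_j$ for $\theta\in D(\A)$ when $d=1$. Given $p\ne0$, let $X$
be the intersection of all $H\in\A$ containing $p$, and take $v\in X$ with
$(\partial_v\eta)(p)\ne0$. Then
$\theta:=(\prod_{H\not\ni p}\alpha_H)\,\partial_v$ lies in $D(\A)$, and
$\theta(\eta)$ does not vanish at $p$. \owari
\medskip

\begin{lemma}[cf.\ \cite{S}, (1.5) and (1.8)]
For $\theta_1,\ldots,\theta_\ell\in D(\A)$ there is $g\in S$ with
$\det(\theta_i(x_j))=gQ$. If $g\in\K\setminus\{0\}$, then
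$\theta_1,\ldots,\theta_\ell$ is a basis of $D(\A)$.
\label{det}
\end{lemma}

\noindent
\textbf{Proof}.
In coordinates that include $\alpha_H$, one column of the matrix is divisible
by $\alpha_H$. The forms $\alpha_H$ are pairwise coprime, so $Q$ divides the
determinant. If $g\in\K\setminus\{0\}$, Cramer's rule expresses any
$\theta\in D(\A)$ uniquely as $\sum_i(\Delta_i/gQ)\theta_i$, where $\Delta_i$ is
the determinant with $\theta$ in place of $\theta_i$. By the first assertion,
these coefficients lie in $S$. \owari
\medskip

\section{Proof of Theorem \ref{main}}

Let $F\subset\Der S$ be a free submodule of rank $\ell$, and let
$\Lambda=\bigoplus_k\Lambda^k$ be its exterior algebra. Contraction with $d\eta$
is the $S$-linear map $\partial:\Lambda\to\Lambda$ given by
$$
\partial1=0,\qquad
\partial(\theta\wedge\omega)=\theta(\eta)\,\omega-\theta\wedge\partial\omega
\quad(\theta\in F,\ \omega\in\Lambda).
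$$
It maps $\Lambda^k$ to $\Lambda^{k-1}$ and satisfies $\partial^2=0$. For
$F=\Der S$, this is the Solomon-Terao complex of the empty arrangement. The
next proposition is the heart of the proof.

\begin{prop}
Assume that $\partial F\subset S_+$, and let $\theta_1,\ldots,\theta_\ell\in F$
be such that the elements $f_i:=\theta_i(\eta)$ form a regular sequence. If
$g\in S$ and $\beta\in\Lambda^\ell$ satisfy
$$
\theta_\ell\wedge\cdots\wedge\theta_1=g\beta,\qquad
\partial\beta\in(f_1,\ldots,f_\ell)\Lambda,
$$
then $g\notin S_+$.
\label{key}
\end{prop}

\noindent
\textbf{Proof}.
Put $I_k:=(f_1,\ldots,f_k)$ and $\omega_k:=\theta_k\wedge\cdots\wedge\theta_1$,
with $I_0=0$ and $\omega_0=1$. Expanding $\partial\omega_k$ gives
\begin{equation}
\partial\omega_k\equiv f_k\,\omega_{k-1}\pmod{I_{k-1}\Lambda}.
\label{peel}
\end{equation}
For $k=\ell,\ldots,0$ we find $\beta_k\in\Lambda^k$ such that
\begin{equation}
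\partial\beta_k\in I_k\Lambda,\qquad
\omega_k-g\beta_k\in I_k\Lambda+\partial\Lambda.
\label{claim}
\end{equation}
Start with $\beta_\ell:=\beta$. Given $\beta_k$ with $k\ge1$, there are
$\beta_{k-1}\in\Lambda^{k-1}$ and $\gamma,\gamma'\in\Lambda$ with
$$
\partial\beta_k\equiv f_k\beta_{k-1},\qquad
\omega_k-g\beta_k\equiv f_k\gamma+\partial\gamma'\pmod{I_{k-1}\Lambda}.
$$
Apply $\partial$ to both congruences. By $\partial^2=0$ and (\ref{peel}),
$$
f_k\,\partial\beta_{k-1}\equiv0,\qquad
f_k(\omega_{k-1}-g\beta_{k-1})\equiv f_k\,\partial\gamma\pmod{I_{k-1}\Lambda}.
$$
Since $\Lambda$ is free, $f_k$ is a non-zero-divisor on
$\Lambda/I_{k-1}\Lambda$. Cancelling it gives (\ref{claim}) for $k-1$. Finally,
(\ref{claim}) for $k=0$ says that $1-g\beta_0\in\partial F\subset S_+$. Hence
$g\notin S_+$. \owari
\medskip

\begin{prop}
Let $\theta_1,\ldots,\theta_\ell\in D(\A)$ be homogeneous, and suppose that
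$\theta_1(\eta),\ldots,\theta_\ell(\eta)$ generate $\fa$. Then
$\theta_1,\ldots,\theta_\ell$ is a basis of $D(\A)$, and
$\sum_i\deg\theta_i=|\A|$.
\label{basis}
\end{prop}

\noindent
\textbf{Proof}.
The $\theta_i(\eta)$ form a regular sequence by Lemma \ref{finite} and Theorem
\ref{regular}. Write $\det(\theta_i(x_j))=gQ$ as in Lemma \ref{det}. Then $g$
is homogeneous, and
$$
\theta_\ell\wedge\cdots\wedge\theta_1=g\beta,\qquad
\beta:=Q\,\partial_{x_\ell}\wedge\cdots\wedge\partial_{x_1}.
$$

If $d\ge2$, take $F=\Der S$, so that $\partial F\subset S_+$. The coefficients
of $\partial\beta$ are $\pm Q\,\partial_{x_j}\eta$. They lie in $\fa$ because
$Q\partial_{x_j}\in D(\A)$.

If $d=1$, take the module $F$ with basis $\xi_j:=x_j\partial_{x_j}$
$(1\le j\le\ell)$. It contains $D(\A)$, and $\partial F\subset S_+$. With
$Q':=Q/(x_1\cdots x_\ell)$ we have $\beta=Q'\xi_\ell\wedge\cdots\wedge\xi_1$.
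The coefficients of $\partial\beta$ are now $\pm Q'\xi_j(\eta)$. They lie in
$\fa$ because $Q'\xi_j\in D(\A)$.

In both cases Proposition \ref{key} gives $g\notin S_+$, so $g$ is a non-zero
constant. Thus the $\theta_i$ form a basis by Lemma \ref{det}, and
$\sum_i\deg\theta_i=\deg(gQ)=|\A|$. \owari
\medskip

\noindent
\textbf{Proof of Theorem \ref{main}}.
(1)\,\,
A basis of $D(\A)$ of degrees $d_i$ gives $\ell$ generators of $\fa$ of degrees
$d_i+d-1$. By Lemma \ref{finite} and Theorem \ref{regular}, they form a regular
sequence and the Hilbert series is as stated. The socle degree is
$\sum_i(d_i+d-2)$, which equals $|\A|+\ell(d-2)$ by Proposition \ref{basis}.

(2)\,\,
The ideal $\fa$ has $\ell$ homogeneous generators. The surjection
$D(\A)\to\fa$, $\theta\mapsto\theta(\eta)$, is graded, so they lift to
homogeneous elements of $D(\A)$. By Proposition \ref{basis}, $\A$ is free, say
with exponents $d_1,\ldots,d_\ell$. Part (1) now gives
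$$
\prod_{i=1}^\ell(1-x^{d_i+d-1})=\prod_{i=1}^\ell(1-x^{e_i+1}).
$$
On each side, the smallest exponent is the degree of the lowest non-constant
term. Cancelling the corresponding factor and repeating, we obtain
$d_i=e_i-d+2$ after reordering. \owari
\medskip

\section{Remarks and a question}

\begin{rem}
As a statement of commutative algebra, Proposition \ref{key} is not new, since
it follows from Wiebe's theorem. The device in its proof is also classical. The
step from $\beta_k$ to $\beta_{k-1}$ is the connecting homomorphism of Koszul
homology for
$$
0\to S/I_{k-1}\stackrel{f_k}{\longrightarrow}S/I_{k-1}\to S/I_k\to0,
$$
as used in the computation of grade (cf.\ \cite[\S1.6]{BH}). With
$J=\partial F$, these homomorphisms compose to a map $(I_\ell:J)/I_\ell\to S/J$
that sends the determinant of the $\theta_i$ in a basis of $F$ to $1$. Wiebe's
theorem amounts to the bijectivity of this map. The simplification here is that
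freeness needs only its existence and $S$-linearity.
\label{wiebe}
\end{rem}

\begin{rem}
The proof of Proposition \ref{key} shows that $1\in(g)+\partial F$ over any
commutative ring. It can therefore replace Wiebe's theorem in the proof of
freeness for hypersurface germs in \cite[Theorem 1.1(b)]{ES}.
\end{rem}

The change of $F$ for $d=1$ is forced by the hypothesis $\partial F\subset S_+$,
which cannot be dropped from Proposition \ref{key}.

\begin{example}
Let $\ell=2$, $\eta=x_1$ and $F=\Der S$. Take $\theta_1=x_1\partial_{x_1}$ and
$\theta_2=x_2(\partial_{x_1}+\partial_{x_2})$, so that $f_i=x_i$. For
$\beta=x_1\partial_{x_2}\wedge\partial_{x_1}$ we have
$\partial\beta=-x_1\partial_{x_2}\in(f_1,f_2)\Lambda$, and yet
$\theta_2\wedge\theta_1=x_2\beta$.
\end{example}

One part of Theorem \ref{main} is known to persist without freeness. For
$\K=\CC$ and $d\ge2$, Cai, Chen, Zeng and Zhang \cite{CCZZ} show by regularity
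bounds and spectral sequences that $ST(\A,\eta)$ always has top degree
$|\A|+\ell(d-2)$. We do not know whether Proposition \ref{basis} has a similar
extension.

\begin{question}
Let $d\ge2$. Is the surjection $D(\A)/S_+D(\A)\to\fa/S_+\fa$ induced by
$\theta\mapsto\theta(\eta)$ always bijective?
\end{question}

By Theorem \ref{main}, the answer is yes whenever one of the two spaces has
dimension $\ell$.

\end{document}
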